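# Strangeness Suppression in the Nucleon Sea to All Orders in the Meson Cloud

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the strange sea of the nucleon in the $SU(3)$ Meson Cloud Model with octet and decuplet baryons, in the heavy baryon limit and with no truncation in the number of mesons. Sum rules for the exact splitting functions give a closed upper bound on the cloud contribution to $2\bar s(x)/[\bar u(x)+\bar d(x)]$, valid at every $x$ and for form factors of arbitrary shape. At weak coupling the bound is $0.654$, against an attainable value of $0.651$. It stays below one up to pion multiplicities of the size used in phenomenology. We also enclose the suppression factor $\kappa$ from both sides. Contrary to an earlier conclusion, equal hadron masses do not make the cloud flavor symmetric. The $\Sigma^+$ baryon is also discussed.

PACS numbers 14.20.Dh 12.40.-y 14.65.-q

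## 1 Introduction

Strange quarks carry less of the proton momentum than the light antiquarks do. The effect is measured by

$$\kappa=\frac{\int_0^1dx\,x\,[s+\bar s]}{\int_0^1dx\,x\,[\bar u+\bar d]},\tag{1}$$

for which the CCFR collaboration found $0.477\pm0.05$ at NLO [1]. A more recent global analysis favors a moderate suppression [2]. Gluon splitting is almost flavor blind, so a nonperturbative source is needed, and the meson cloud is a natural candidate [3].

Carvalho, Durães, Navarra, Nielsen and Steffens [4] obtained $\kappa=0.55$ in the Meson Cloud Model (MCM). With equal masses inside the multiplets they found $\kappa=0.96$, and concluded that the sea then becomes flavor symmetric. Other calculations have varied the form factors [5], added vector mesons [6,7], isolated the large distance component [8], or used chiral effective theory [9,10].

All these works keep at most one meson in the cloud, with a chosen form factor. The pion multiplicity in Ref. [4] is $0.57$, so the truncation is not obviously safe. Indeed, Cao et al. [11] recently found sizeable multi-pion effects in a numerical solution with up to three pions, in a model without spin or strangeness. Soliton models [12] include many mesons, but in a mean field approximation. The closest rigorous result is that of Dodd, Thomas and Alvarez-Estrada [13], who bounded the number of pions in the cloudy bag model from above.

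To establish strangeness suppression one needs a *lower* bound on the pions and an upper bound on the kaons, at each momentum fraction. We derive such bounds here, with spin, three flavors and any number of mesons. They control $\kappa$ and also the ratio

$$r(x)=\frac{2\bar s(x)}{\bar u(x)+\bar d(x)}\bigg|_{\rm cloud}.\tag{2}$$

To our knowledge these are the first bounds on either quantity that are free of a Fock space truncation. The price is that baryon recoil is neglected.

Our tools are old. The spectral representation is that of Wick, Chew and Low [14], closure was used in Refs. [13,15], and double commutators were used to bound the polaron energy in Ref. [16]. What is new is their combination into inequalities between parton distributions.

## 2 Parton Distributions in the Untruncated MCM

The bare baryon, or core, consists of three quarks in the symmetric spin-flavor **56**, which contains the octet and the decuplet. It couples to the pseudoscalar octet through $X^{ia}=\sum_q\sigma^i_q\lambda^a_q$. The Hamiltonian is

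$$H=\Delta_0P_{10}+\delta_0N_s+\sum_a\int d^3k\;\omega\,a_a^\dagger a_a+V,\tag{3}$$

$$V=\sum_a\int d^3k\;h_a\,\hat k^iX^{ia}\,(a_a+a_a^\dagger),\qquad h_a=\frac{g\,k\,F_a(\omega)}{2f_0\sqrt{2\omega(2\pi)^3}}.$$

Here $P_{10}$ projects on the decuplet, $\Delta_0\ge0$, $N_s$ counts the strange quarks of the core, $\omega^2=k^2+m_a^2$, and $f_0=92.4$ MeV. The bare axial charge of the nucleon is $5g/3$, so $g=1$ is the nonrelativistic quark model value.

We group the mesons into four classes: $M=\pi$, $K=(K^+,K^0)$, $\bar K$ and $\eta$. For each we define

$$d\mu_M=\frac{4\pi}{3}k^2h_M^2\,dk=\frac{g^2}{48\pi^2f_0^2}\,k^3F_M^2\,d\omega,\qquad \ell_M=\int\frac{d\mu_M}{\omega}.\tag{4}$$

The form factors $F_\pi$, $F_K=F_{\bar K}$ and $F_\eta$ are arbitrary, with $\int d\mu_M<\infty$. Then $H$ is self-adjoint on the domain of the free Hamiltonian, and the bounded operators $X^{ia}$ preserve this domain.

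We assume throughout that $H$ has the observed level ordering. Its ground state, with energy $E_0$, is the nucleon, and its lowest state of strangeness $-1$ lies at $E_0+\delta$. For numerical values we take $m_\pi=138$, $m_K=495$, $m_\eta=548$, $m_N=939$ and $\delta=177$ MeV.

A meson carries the light-cone fraction $y=(\omega+k_z)/m_N$. With this identification the light-front invariant mass squared of a Fock state is $M_B^2+2m_N\sum_j\omega_j$ to leading order in $1/m_N$. Thus Eq. (3) is the heavy baryon limit of a light-front cloud, and in this limit $y$ ranges over $(0,\infty)$.

We give all mesons the same valence distribution $v(z)\ge0$, normalized to one. In terms of the splitting functions $f_M(y)$, the cloud antiquarks are

$$\bar u+\bar d=\left(f_\pi+f_{\bar K}+\tfrac13f_\eta\right)\otimes v,\qquad \bar s=\left(f_K+\tfrac23f_\eta\right)\otimes v,\tag{5}$$

where $(f\otimes v)(x)=\int_x^\infty f(y)\,v(x/y)\,dy/y$. The $\pi^0$–$\eta$ interference drops out of both combinations.

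### 2.1 The proton

**Exact splitting functions.** Let $\Psi$ be the exact proton state, and let $\langle\cdots\rangle$ be its spin averaged expectation value. Commuting an annihilation operator through $H$ gives

$$a_a(\mathbf k)\Psi=-h_a\,(H-E_0+\omega)^{-1}\,\hat k^iX^{ia}\,\Psi.\tag{6}$$

For the kaons we use $X^{iK^+}=\sqrt2\sum_q(\sigma^i|s\rangle\langle u|)_q$, the same with $u\to d$ for $K^0$, and the adjoints for $\bar K$. Squaring Eq. (6), the number of mesons of class $M$ with energy in $d\omega$ is

$$dn_M=S_M(\omega)\,d\mu_M,\qquad S_M(\omega)=\int\frac{\rho_M(\epsilon)\,d\epsilon}{(\omega+\epsilon)^2},\tag{7}$$

$$\rho_M(\epsilon)=\sum_{i,\,a\in M}\left\langle X^{ia\dagger}\,\delta(\epsilon-H+E_0)\,X^{ia}\right\rangle\ge0.$$

All $\rho_M$ vanish for $\epsilon<0$, and $\rho_K$ vanishes for $\epsilon<\delta$. The spin averaged cloud is isotropic, so $k_z$ is uniform in $[-k,k]$ and

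$$f_M(y)=\frac{m_N}{2}\int_{\omega_M(y)}^\infty\frac{dn_M}{k},\qquad\omega_M(y)=\frac12\left(ym_N+\frac{m_M^2}{ym_N}\right).\tag{8}$$

The one-baryon terms of $\rho_M$ give the usual MCM with physical masses and couplings. The remainder is the multi-meson contribution, which we control with two sum rules.

**The closure sum rule.** The total weight of $\rho_M$ is $\langle C_M\rangle$, where $C_M=\sum_{i,a\in M}X^{ia\dagger}X^{ia}$. These operators conserve the spin, isospin and strangeness of the core, so they are constant on each baryon multiplet. Their values follow from standard quark operator identities [17].

On the **56**, the spin exchange and the flavor exchange of two quarks act as the same operator $P$. Hence $\vec\sigma\cdot\vec\sigma'=2P-1$ and $\lambda\cdot\lambda'=2P-\frac23$, and for two light quarks $\vec\tau\cdot\vec\tau'=2P-1$. For a core with $n=3-N_s$ light quarks and isospin $I$, one finds

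$$C_\pi=3n(n+4)-8I(I+1),\qquad C_\eta=\tfrac43(\vec J_l-2\vec J_s)^2,$$

$$C_K-C_{\bar K}=18(1-N_s),\qquad\sum_MC_M=76-20P_{10}.\tag{9}$$

Here $\vec J_l$ and $\vec J_s$ are the spins of the light and strange quarks, with $J_l=I$ and $J_s=N_s/2$. The results are listed in Table I.

| | $N$ | $\Delta$ | $\Lambda$ | $\Sigma$ | $\Sigma^*$ | $\Xi$ | $\Xi^*$ | $\Omega$ |
|---|---|---|---|---|---|---|---|---|
| $C_\pi$ | 57 | 33 | 36 | 20 | 20 | 9 | 9 | 0 |
| $C_K$ | 18 | 18 | 18 | 22 | 16 | 16 | 10 | 0 |
| $C_{\bar K}$ | 0 | 0 | 18 | 22 | 16 | 34 | 28 | 36 |
| $C_\eta$ | 1 | 5 | 4 | 12 | 4 | 17 | 9 | 20 |

**Table I:** Total emission strengths of the cores.

Let $P_N$ and $P_\Delta$ project on the $N$ and $\Delta$ cores. Column by column, the table gives

$$C_\pi\ge57-24P_\Delta-37N_s,\qquad C_\eta\le1+4P_\Delta+11N_s,$$

$$C_K\le18+4N_s,\qquad C_K+C_{\bar K}\le18+26N_s.$$

Strangeness conservation implies $\langle N_s\rangle=n_K-n_{\bar K}$, where $n_M$ is the total multiplicity. Define $p=\max(\langle P_\Delta\rangle-n_{\bar K},0)$. In each inequality the coefficient of $N_s$ is larger in magnitude than that of $P_\Delta$, and therefore

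$$\langle C_\pi\rangle\ge A\equiv57-24p-37n_K,\qquad\langle C_\eta\rangle\le B\equiv1+4p+11n_K,$$

$$\langle C_K\rangle\le18+4n_K,\qquad\langle C_K+C_{\bar K}\rangle\le18+26n_K.\tag{10}$$

The supports of the $\rho_M$ now give

$$S_K\le\frac{18+4n_K}{(\omega+\delta)^2},\qquad S_\eta\le\frac{B}{\omega^2}.\tag{11}$$

**Bounds on $n_K$ and $p$.** Both quantities are controlled by the second order integrals

$$\nu_\pi=\int\frac{d\mu_\pi}{\omega^2},\qquad\nu_K=\int\frac{d\mu_K}{(\omega+\delta)^2}.$$

Integrating the first bound in Eq. (11) gives $n_K\le(18+4n_K)\nu_K$.

To bound $p$, note that a $\Delta$ core with no pions and no antikaons has no kaons either, since the total strangeness is zero. Its cloud contains only $\eta$ mesons, so the state has isospin $3/2$ and is absent from $\Psi$. With $\hat N_\pi$ the pion number operator, it follows that

$$\langle P_\Delta\rangle\le\langle P_\Delta\hat N_\pi\rangle+n_{\bar K}.$$

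The resolvent $G=(H-E_0+\omega)^{-1}$ obeys $\|G-1/2\omega\|\le1/2\omega$. For any vector $\chi$ this implies

$$\|P_\Delta G\chi\|^2\le\frac{(\|P_\Delta\chi\|+\|\chi\|)^2}{4\omega^2}\le\frac{\|P_\Delta\chi\|^2+\|\chi\|^2}{2\omega^2}.$$

Between nucleon cores the pion vertex is $\frac53\sigma^i\tau^a$. The $N\to N$ strength is therefore $25$, and the $N\to\Delta$ strength is $57-25=32$. Counting states, the $\Delta\to N$ strength is $32\cdot4/16=8$, and the $\Delta\to\Delta$ strength is $33-8=25$. Summing over the pion vertices,

$$\sum XP_\Delta X=32P_N+25P_\Delta\le32-7P_\Delta.$$

Also $C_\pi\le57-24P_\Delta$. Taking $\chi=X^{ia}\Psi$ and using Eq. (6), we get $\langle P_\Delta\hat N_\pi\rangle\le\frac12\nu_\pi(89-31\langle P_\Delta\rangle)$. Thus, for $\nu_K<1/4$,

$$n_K\le\frac{18\nu_K}{1-4\nu_K},\qquad p\le\frac{89\nu_\pi}{2+31\nu_\pi}.\tag{12}$$

**The energy weighted sum rule.** A lower bound on the pions requires that their strength not escape to large $\epsilon$. The first moment of $\rho_\pi$ is

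$$\int\epsilon\,\rho_\pi\,d\epsilon=\langle\mathcal D(H)\rangle,\qquad\mathcal D(O)=\frac12\sum_{i,\,a\in\pi}\,[X^{ia},[O,X^{ia}]].\tag{13}$$

Only $P_{10}$ and $V$ contribute, since the other terms of $H$ commute with the pion vertex.

The operator $\mathcal D(P_{10})=\sum XP_{10}X-C_\pi P_{10}$ equals $32$ on the $N$ and $-8$ on the $\Delta$. On the $\Lambda$, whose light quarks have spin zero, a fraction $4/6$ of the strength goes to spin $3/2$, giving $24$. On the other cores it is at most $C_\pi\le20$. Hence

$$\mathcal D(P_{10})\le32-40P_\Delta.$$

The vertices in $V$ are one-quark operators, so their double commutators can be evaluated on a single quark. Let $\Pi$ project on its light flavors. We use $\sum_i\sigma^i\sigma^j\sigma^i=-\sigma^j$, the same identity for $\tau$, and $\sum_{i,a}(\sigma^i\tau^a)^2=9\Pi$. Then:

- a pion vertex is multiplied by $1-9=-8$;
- a kaon vertex is multiplied by $-9/2$;
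- the light quark part $\sigma^j\Pi/\sqrt3$ of the $\eta$ vertex is multiplied by $-3-9=-12$, and its strange part is annihilated.

In an obvious notation,

$$\mathcal D(V)=-8V_\pi-\tfrac92V_{K+\bar K}-12V_\eta^{\rm light}.\tag{14}$$

Inserting Eq. (6) in the expectation value of $V$ gives

$$-\langle V_\pi\rangle=2\int d\mu_\pi\int\frac{\rho_\pi\,d\epsilon}{\omega+\epsilon}\le2\ell_\pi\langle C_\pi\rangle,$$

and in the same way $-\langle V_{K+\bar K}\rangle\le2\ell_K\langle C_K+C_{\bar K}\rangle$. For the last term, the Schwarz inequality gives

$$|\langle V_\eta^{\rm light}\rangle|\le2\ell_\eta\,\langle\tfrac43\vec J_l^{\,2}\rangle^{1/2}\langle C_\eta\rangle^{1/2}\le2\ell_\eta\langle C_\eta\rangle,$$

because $\frac43I(I+1)\le C_\eta$ in every column of Table I.

Whenever $A>0$, the mean value of $\epsilon$ in $\rho_\pi$ is therefore at most

$$e=16\ell_\pi+\frac{\left[\Delta_0(32-40p)+9\ell_K(18+26n_K)+24\ell_\eta B\right]_+}{A},\tag{15}$$

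where $[t]_+=\max(t,0)$. The function $(\omega+\epsilon)^{-2}$ is convex and decreasing in $\epsilon$, so Jensen's inequality yields

$$S_\pi(\omega)\ge\frac{A}{(\omega+e)^2}.\tag{16}$$

**Suppression at every $x$.** Suppose now that

$$|F_K(\omega)|,\ |F_\eta(\omega)|\le|F_\pi(\omega)|.\tag{17}$$

This holds for any common function of the invariant mass, as in Refs. [6,7], and for the dipole of Ref. [4]. It implies $\ell_K,\ell_\eta\le\ell_\pi$.

We compare the integrands of Eq. (8) at equal $\omega$. With $\beta_M^2=m_M^2-m_\pi^2$, the momenta satisfy $k_M^2/k_\pi^2\le1-\beta_M^2/\omega^2$. For $t\ge0$,

$$\left(1+\frac t\omega\right)^2\left(1-\frac{\beta^2}{\omega^2}\right)\le\exp\left(\frac{2t}\omega-\frac{\beta^2}{\omega^2}\right)\le\exp\frac{t^2}{\beta^2}.$$

We apply this with $t=[e-\delta]_+$ for the kaons and $t=e$ for the $\eta$. By Eqs. (11) and (16), their integrands are at most $R_K$ and $R_\eta$ times the pion integrand, where

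$$R_K=\frac{18+4n_K}{A}\exp\frac{[e-\delta]_+^2}{\beta_K^2},\qquad R_\eta=\frac BA\exp\frac{e^2}{\beta_\eta^2}.\tag{18}$$

The heavier mesons also have the larger lower limit $\omega_M(y)$. Hence $f_K\le R_Kf_\pi$ and $f_\eta\le R_\eta f_\pi$ for all $y$. We insert these in Eq. (5) and drop $f_{\bar K}\ge0$. For $R_K<2$ the resulting ratio increases with $f_\eta$, and we obtain our main result:

$$\boxed{\;r(x)\le\frac{2R_K+\frac43R_\eta}{1+\frac13R_\eta}\quad\text{for all }x.\;}\tag{19}$$

It holds for any number of mesons and any $v(z)$. Through Eqs. (12) and (15), it depends on the form factors only via $\nu_\pi$, $\nu_K$ and the $\ell_M$.

The bound is nearly optimal at weak coupling. For $g\to0$ and $\Delta_0\le0.3$ GeV we have $e\le32\Delta_0/57<\delta$, and Eq. (19) gives $r<0.654$. On the other hand, a common form factor concentrated at large $\omega$ gives $f_\pi:f_K:f_\eta\to57:18:1$, so that $r\to28/43=0.651$.

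Consider next all models which obey Eq. (17) and

$$25\nu_\pi\le0.30,\qquad18\nu_K\le0.05,\qquad\ell_\pi\le7\ {\rm MeV},\qquad\Delta_0\le0.3\ {\rm GeV}.\tag{20}$$

The first quantity is the second order $\pi N$ multiplicity, which we allow to reach the value of Ref. [4]. The second bounds the second order kaon multiplicity. The third allows a second order pion self-energy of up to $57\ell_\pi\simeq0.4$ GeV.

Equation (12) gives $n_K\le0.051$ and $p\le0.451$. Our bounds increase with $n_K$, so we set $n_K=0.051$. In GeV,

$$e\le0.112+\frac{11.08-11.32\,p}{55.11-24\,p},$$

which decreases with $p$. Table II covers the allowed range of $p$ with two intervals.

| | $A\ge$ | $B\le$ | $e\le$ (GeV) | $R_K\le$ | $R_\eta\le$ |
|---|---|---|---|---|---|
| $0\le p\le0.3$ | 47.9 | 2.77 | 0.314 | 0.414 | 0.083 |
| $0.3\le p\le0.451$ | 44.28 | 3.37 | 0.273 | 0.429 | 0.100 |

**Table II:** Bounds for the class of models in Eq. (20).

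Equation (19) then gives $r(x)<0.96$. Thus *every model in this class has $2\bar s(x)<\bar u(x)+\bar d(x)$ wherever its cloud contributes.*

**The suppression factor.** As in Ref. [4], we take the perturbative sea to cancel in $\bar u+\bar d-s-\bar s$. By isotropy, the mesons of class $M$ carry the momentum fraction $E_M/m_N$, where $E_M=\int\omega\,dn_M$.

Let $x_v=\int z\,v(z)\,dz$, and let $x_B$ be the mean fraction of the proton momentum carried by a strange quark in the core. We assume $x_B\le\frac23x_v$, the value given by constituent counting. Then $b\equiv m_Nx_B/x_v\le0.626$ GeV.

Each antikaon contains one light antiquark and one $s$ quark, which cancel in the difference. Each $\eta$ contributes $\frac13-\frac43=-1$. Therefore

$$\kappa=1-\phi\,(1-\xi),\qquad\phi=\frac{x_vE_\pi}{m_N\int dx\,x[\bar u+\bar d]},\qquad\xi=\frac{E_K+E_\eta+b\langle N_s\rangle}{E_\pi}\ge0.\tag{21}$$

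Here $\phi$ is the share of the total light antiquark momentum that belongs to valence antiquarks of cloud pions.

The comparison of integrands made above gives $E_\eta\le R_\eta E_\pi$ and

$$\frac{dn_K}{d\omega}\le R_K\sqrt{1-\beta_K^2/\omega^2}\;\frac{dn_\pi}{d\omega}.$$

For $b=0.626$ GeV, the function $(1+b/\omega)\sqrt{1-\beta_K^2/\omega^2}$ has its maximum, $1.44$, at $\beta_K/\omega=0.542$. Since $\langle N_s\rangle\le n_K$, we have $\xi\le1.45R_K+R_\eta$. For the whole class (20), this gives

$$1-\phi\le\kappa\le1-0.27\,\phi.\tag{22}$$

The enclosure narrows once the form factor is specified. Take the dipole of Ref. [4], with $t=-k^2$:

$$F_M=\left(\frac{\Lambda^2-m_M^2}{\Lambda^2+k^2}\right)^2.$$

The integrals are elementary. Let $Q=\Lambda^2+4\Lambda m+m^2$, with $m=m_M$, and let a bar denote the average with weight $d\mu_M/(\omega\ell_M)$. Then

$$\ell_M=\frac{g^2(\Lambda-m)^4Q}{1536\pi f_0^2\Lambda^3},\qquad\overline{\omega^2}=\frac{(\Lambda+m)^4}{Q},\qquad\overline{\omega^{-2}}=\frac{5\Lambda+m}{(\Lambda+m)Q}.\tag{23}$$

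The function $\omega^2/(\omega+\delta)^2$ is increasing and concave for $\omega\ge m_K$, while $1/\omega$ decreases. With $w^2=\overline{\omega^2}$ for the kaon, the inequalities of Jensen and Chebyshev give

$$\int\frac{\omega\,d\mu_K}{(\omega+\delta)^2}\le\ell_K'\equiv\frac{\ell_K\,w^2}{(w+\delta)^2},\qquad\nu_K\le\ell_K'\left(\overline{\omega^{-2}}\right)^{1/2}.$$

Table I also shows that $C_\eta\le5+7N_s$. Consequently

$$E_K\le(18+4n_K)\,\ell_K',\qquad E_\eta\le(5+7n_K)\,\ell_\eta.\tag{24}$$

Suppose that the model reproduces the physical axial charge $g_A=1.27$. The nucleon term of $\rho_\pi$ then has weight $25(3g_A/5g)^2$. All other terms are nonnegative, so

$$E_\pi\ge9g_A^2\,\ell_\pi/g^2.\tag{25}$$

This lower bound does not depend on $g$, while the upper bounds (12) and (24) increase with $g$. Table III therefore holds for every $g\le1$ and every $\Delta_0$, without the restrictions (20).

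| $\Lambda$ (GeV) | $\ell_\pi/g^2$ | $\ell_K/g^2$ | $\ell_\eta/g^2$ | $n_K\le$ | $E_\pi\ge$ | $E_K+E_\eta+bn_K\le$ | $\xi\le$ |
|---|---|---|---|---|---|---|---|
| 0.80 | 10.02 | 1.013 | 0.515 | 0.016 | 145 | 26.1 | 0.18 |
| 0.90 | 14.88 | 2.541 | 1.576 | 0.039 | 216 | 67.5 | 0.32 |
| 1.00 | 21.05 | 5.091 | 3.538 | 0.077 | 305 | 139 | 0.46 |
| 1.11 | 29.53 | 9.330 | 7.021 | 0.137 | 428 | 263 | 0.62 |

**Table III:** Bounds for the dipole form factor. The $\ell_M$ and the energies are in MeV.

The last row uses the octet cut-off of Ref. [4]. Without recoil, that cut-off produces a much larger cloud than in their calculation. The first row is the better comparison, since its $\pi N$ multiplicity is at most $0.30$. It gives

$$1-\phi\le\kappa\le1-0.82\,\phi.\tag{26}$$

Thus, for a given pion share $\phi$, all kaon, $\eta$ and hyperon configurations together reduce $1-\kappa$ by at most 18%.

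For illustration, take $x_v=0.21$ and $\int dx\,x[\bar u+\bar d]=0.07$, values typical of a scale of a few GeV$^2$. The first row then gives $\kappa\le0.62$, compatible with the one-meson value $0.55$ and with Ref. [1]. This absolute figure is sensitive to the neglect of recoil, which overestimates $\phi$.

**The $SU(3)$ limit.** We now take equal masses and form factors within the multiplets. By Eq. (5),

$$\bar u+\bar d-2\bar s=(f_\pi+f_{\bar K}-2f_K-f_\eta)\otimes v.\tag{27}$$

Let $\alpha_D=D/(D+F)$ refer to the physical couplings. The standard $SU(3)$ relations [18] fix the squared couplings to the octet baryons, in units of that of $p\pi^0$:

$$\pi:\ 3,\qquad K:\ \tfrac13(3-2\alpha_D)^2+3(2\alpha_D-1)^2,\qquad\eta:\ \tfrac13(3-4\alpha_D)^2.$$

For the decuplet they are $6$, $\frac32$ and $0$, in units of that of $\Delta^0\pi^+$. Let $f_8$ and $f_{10}$ be the splitting functions of these two reference channels. The one-meson model gives

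$$\bar u+\bar d-2\bar s=\left[4(2\alpha_D-1)(3-4\alpha_D)\,f_8+3f_{10}\right]\otimes v.\tag{28}$$

This elementary identity also holds with the relativistic splitting functions of Ref. [4]. It is positive for $\frac12\le\alpha_D\le\frac34$. For $\alpha_D=0.64$, the ratio $r(x)$ lies between its decuplet value $0.5$ and its octet value $0.84$, whatever the form factors. Omitting the $\eta$ only lowers it.

The value $\kappa=0.96$ of Ref. [4] therefore does not signal a symmetric cloud. The quantity $\kappa$ includes the harder $s$ quark of the hyperon, and it is normalized to a sea that is largely perturbative.

To include multi-meson states, assume that the decuplet lies at $\epsilon=\Delta>0$ and that only the octet lies below it. This is the ordering in the limit of Ref. [4], where $\Delta\simeq263$ MeV and the meson mass is $309$ MeV. Let $\rho_N$ and $\rho_\Delta$ be the weights of the two baryon terms in $\rho_\pi$. The octet term of $2\rho_K+\rho_\eta$ has weight $\rho_N-c$, where

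$$c=\tfrac43(2\alpha_D-1)(3-4\alpha_D)\,\rho_N.$$

Table I gives $2C_K+C_\eta\le41+15N_s$, which bounds the total weight of $2\rho_K+\rho_\eta$. All of this weight, except the octet term, lies at $\epsilon\ge\Delta$. Keeping only the two baryon terms in $S_\pi$, we find

$$S_\pi-2S_K-S_\eta\ge c\left[\frac1{\omega^2}-\frac1{(\omega+\Delta)^2}\right]+\frac{\rho_N+\rho_\Delta-41-15n_K}{(\omega+\Delta)^2}.\tag{29}$$

Hence $r(x)<1$ at every $x$, for any form factor and any number of mesons, provided that

$$\tfrac12\le\alpha_D\le\tfrac34,\qquad\rho_N+\rho_\Delta>41+15n_K.\tag{30}$$

As $g\to0$ with $0<\Delta_0<m_M$, we have $\alpha_D\to\frac35$, $\rho_N+\rho_\Delta\to57$ and $n_K\to0$. The conditions thus hold in a finite range of couplings. For $n_K\le0.1$, the second one requires only that the physical $\pi NN$ and $\pi N\Delta$ couplings keep 87% of their bare values.

### 2.2 The Sigma

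In the $SU(3)$ limit, the $\Sigma^+$ is obtained from the proton by the exchange $d\leftrightarrow s$. Therefore

$$\left[2\bar s-\bar u-\bar d\right]_{\Sigma^+}=\tfrac32\left[\bar d-\bar u\right]_p+\tfrac12\left[\bar u+\bar d-2\bar s\right]_p.\tag{31}$$

Under conditions (30) the second term is positive. Wherever the proton has $\bar d\ge\bar u$ in this limit, the $\Sigma^+$ has an *excess* of strange antiquarks. Its sea does not become symmetric either.

Physical masses can reverse this sign. Assume, as observed, that the $\Sigma$ is stable against meson emission, is the lowest state with $I=1$ and strangeness $-1$, and lies above the $\Lambda$ and below all states of strangeness $-2$. Equations (6)–(8) then hold with $\Psi$ and $E_0$ referring to the $\Sigma^+$, and $\rho_K$ and $\rho_\eta$ vanish for $\epsilon<0$. The largest entries of Table I give $E_K\le22\ell_K$ and $E_\eta\le20\ell_\eta$.

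Let $\rho_Y$ be the combined weight of the $\Lambda$ and $\Sigma$ terms in $\rho_\pi$. They lie at $-m_\pi<\epsilon\le0$, so $E_\pi\ge\rho_Y\ell_\pi$. With $m_\Sigma$ in place of $m_N$, Eq. (27) gives

$$\int dx\,x\left[\bar u+\bar d-2\bar s\right]_{\Sigma^+}\ge\frac{x_v}{m_\Sigma}\left(\rho_Y\ell_\pi-44\ell_K-20\ell_\eta\right).\tag{32}$$

For the dipole with $\Lambda=0.8$ GeV, the right-hand side is positive if $\rho_Y>5.5$. The bare value is $\rho_Y=4+\frac{32}3$. It is thus enough that the $\pi\Sigma\Lambda$ and $\pi\Sigma\Sigma$ couplings keep 62% of their bare values. In that case the strange antiquarks of the $\Sigma^+$ are suppressed to all orders, as found with one meson in Ref. [4].

## 3 Conclusions

We have bounded the flavor content of the meson cloud without truncating the Fock space. The main inequality, Eq. (19), holds at each $x$ and for form factors of any shape obeying Eq. (17). It is optimal to within half a percent at weak coupling. It proves strangeness suppression for all models in the class (20), which reaches the pion multiplicities used in phenomenology. Equations (22) and (26) enclose $\kappa$ in terms of the momentum carried by the pions.

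We have also found that part of the suppression is independent of mass splittings. With exact $SU(3)$ symmetry, the one-meson cloud of the proton still has $r\le0.84$, and a deficit survives to all orders under conditions (30). The same symmetry relates this deficit to a strange excess in the $\Sigma^+$.

These results are statements about the Hamiltonian (3), with the assumed level ordering and the convolution (5). The model has $SU(6)$ bare couplings and omits recoil, meson self-interactions and vector mesons. We have obtained bounds rather than a new central value of $\kappa$, and they do not extend to arbitrarily strong coupling. The most useful next step would be to include recoil.
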